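# Optimal Phase Stabilization of Fiber-Optic Interferometers at a Fringe Extremum Using Photon Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interferometer held at a fringe extremum gives no first-order error signal, so a controller that relies on the signal photons must give up some contrast to follow the phase. We determine how much. For phase diffusion constant $D$, coincidence rate $R$ and visibility at least $v<1$, the smallest achievable fractional contrast loss is $\frac32\left[D(1-v^2)/(4Rv^2)\right]^{1/3}$ to leading order in $D/R$, whenever the visibility may drift within an arbitrarily narrow unknown band. The lower bound covers every causal controller, and one accumulator with one random bit attains it. If the visibility is known exactly, no controller can gain more than a further factor of 1.89. We also bound the count noise and the rise time. All results are analytical.

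## 1. Introduction

Time-bin encoding lets photon pairs from spontaneous parametric down-conversion carry quantum information through optical fiber. The states are prepared and analyzed with unbalanced interferometers, whose relative phase wanders with temperature and strain. An auxiliary laser can stabilize this phase, at the price of an extra optical channel. The alternative is to lock on the photon counts themselves.

Berto et al. [1] did so with an adaptive Perturb-and-Observe (P&O) algorithm running at 1 Hz on a field-programmable gate array (FPGA). Compared with fixed-step P&O, they shortened the rise time to 2.6–3.2 s and lowered the count noise by 30% or more. Their dark-port counts still fluctuate at 2.8–4.7 times the Poisson level, which raises the question of how well any algorithm could do.

On the slope of a fringe, the answer is known. Hacker et al. [2] apply a fixed phase step at each detection, and Liu et al. [3] use a Bayesian estimator. Both reach a phase variance proportional to $(D/R)^{1/2}$, and both use reference pulses to obtain a nonzero slope. At the extremum used in [1], the Fisher information vanishes for every visibility below one, so this limit does not apply.

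Operation at an extremum requires a perturbation, or dither. The balance between dither and tracking error is classical in extremum control [4,5], and a linearized calculation of it suggests a cube-root law. Keskin and Zeevi [6] proved such a rate, up to constants, for dynamic pricing under drift, using the van Trees inequality. Related feedback rules calibrate qubits from error events [7,8], with dynamic-regret guarantees in [8]. To our knowledge, none of these works gives a lower bound for all controllers whose constant is attained.

In this work, we obtain that constant for the photon-counting interferometer, without linearizing the fringe or assuming that lock is maintained. The controller combines the per-photon steps of [2] with Spall's one-measurement random perturbation [9]. The lower bounds use Bayesian Cramér–Rao arguments [10,11]. The new results are the explicit global guarantee of Theorem 1, the limit of Theorem 2, and the exact optimum of Theorem 3.

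## 2. Materials and Methods

### 2.1 Optical Model

We model the two-port heralded setup of [1]. The uncontrolled phase $\theta_t$ is a Wiener process with variance $D$ per unit time, as in [2,3], and its initial value is arbitrary. The stretcher applies a phase $u_t$, leaving the residual $\delta_t=\theta_t-u_t$.

Coincidences form a Poisson process of total rate $R$, independent of $\theta$. Each is found in the bright port ($y=+1$) or the dark port ($y=-1$) with probability

$$
\Pr(y)=\tfrac12\,(1+y\,w_t\cos\delta_t). \tag{1}
$$

The visibility $w_t$ is an unknown measurable function of time with $v\le w_t\le v+\eta\le1$, where $0<v<1$. It may vary, for example, through polarization drift. We write $\varepsilon=D/R$ for the phase variance accumulated per coincidence.

### 2.2 Control Model

A controller is any rule that chooses $u_t$ from an independent random seed and the detection record strictly before $t$. We denote this information by $\mathcal F_t$. Speed, memory and computation are unrestricted. The actuator is ideal and acts modulo $2\pi$.

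Performance is measured by the fractional contrast loss

$$
L=\limsup_{T\to\infty}\frac1T\int_0^T \mathbb E\,(1-\cos\delta_t)\,dt. \tag{2}
$$

For constant $w_t=v$, the stabilized contrast is $v(1-L)$. The best loss that can be guaranteed is

$$
L^*=\inf_{\text{controllers}}\ \sup_{w}\,L .
$$

### 2.3 Algorithm Design

The controller stores a center $m$ and a sign $s$. Its parameters are a dither amplitude $0<a<\pi/2$ and two steps $0<g_+\le g_-\le\pi/2$.

**Algorithm 1 (photon-by-photon P&O).**

1. Draw a fair sign $s=\pm1$ and apply $u=m+sa$.
2. Wait for the next coincidence.
3. If it is bright, set $m\leftarrow m+sg_+$. If it is dark, set $m\leftarrow m-sg_-$.
4. Reduce $m$ modulo $2\pi$ and return to step 1.

The algorithm needs no multiplier. In [1], one step size serves both to probe the fringe and to correct the phase. Here the two are separate, and their optimal values scale differently:

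$$
a=\left[\frac{\varepsilon(1-v^2)}{4v^2}\right]^{1/6},\qquad g_\pm=(1\mp v)\,g,\qquad g=\sqrt{\frac{\varepsilon}{1-v^2}} . \tag{3}
$$

We will show that the optimal loss is

$$
\Lambda=\frac32\left[\frac{\varepsilon(1-v^2)}{4v^2}\right]^{1/3}. \tag{4}
$$

### 2.4 Algorithmic Operation

At start-up, $m$ is initialized by a standard two-setting measurement (compare [12]). The controller applies $u=0$ and then $u=\pi/2$, each for a time $T_a/2$. It records the bright-minus-dark counts $Y_1,Y_2$ and sets $m=\arg(Y_1+iY_2)$.

This stage affects only the transient. Once the loop is locked, exchanging the bright and dark ports only requires adding $\pi$ to $m$ and relabeling the detectors.

## 3. Results

Asymptotic statements refer to $\varepsilon\to0$ at fixed $v$.

### 3.1 Closed-Loop Phase Stabilization

For arbitrary parameters of Algorithm 1, let $\zeta_\pm=1-\cos g_\pm$ and $h=\zeta_-$, and define

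$$
\begin{aligned}
Q(r)&=\varepsilon+\zeta_+(1+r\cos a)+\zeta_-(1-r\cos a),\qquad Q_0=Q(v),\quad Q_1=Q(v+\eta),\\
A&=\tfrac12\,v\sin a\,(\sin g_++\sin g_-),\qquad G=2A(1-h)^2-3h,\qquad P=Q_0/G .
\end{aligned}
$$

Note that $\varepsilon\le Q_1\le Q_0$.

**Theorem 1.** *Suppose that $G>0$, $100h\le P\le1$ and $100h^2\le\varepsilon$. For every initial phase and every admissible $w$, Algorithm 1 satisfies*

$$
L\le\frac{a^2}{2}+\frac P2+\frac76\,\frac{Q_0}{Q_1}P^2 . \tag{5}
$$

*With the tuning (3), $L\le(1+o(1))\Lambda$, uniformly in $\eta$.*

*Proof.* Put $\phi=\theta-m$, $x=\cos\phi$, $z=1-x$ and $S=\sin^2\phi$. Then $S=z(1+x)$ and $z=(S+z^2)/2$.

Detection times do not depend on $u$, so the current sign $s$ is independent of $\phi_t$. Averaging (1) over $s$ gives $\frac{d}{dt}\mathbb Ef(\phi_t)=R\,\mathbb E\,\mathcal Af$ for smooth periodic $f$, where

$$
\mathcal Af=\frac\varepsilon2f''+\sum_y p_y\left[\frac{f(\phi+g_y)+f(\phi-g_y)}2-f(\phi)\right]-\frac{w\sin a\sin\phi}{2}\sum_y\frac{f(\phi+g_y)-f(\phi-g_y)}2 \tag{6}
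$$

and $p_y=(1+ywx\cos a)/2$. Since $f$ is bounded, the time average of $\mathbb E\,\mathcal Af$ tends to zero. In this proof, $\langle\cdot\rangle$ is the upper limit of the time-averaged expectation.

Let $Q=Q(wx)=\varepsilon+2\sum_yp_y\zeta_y$. Because $wx\le v+\eta$ and $v-wx\le z$,

$$
Q_1\le Q\le Q_0+hz. \tag{7}
$$

*The test function $z$.* Equation (6) gives $2\mathcal Az=xQ-2(w/v)AS$. By (7), $xQ\le Q_0+hS$ for either sign of $x$. Hence $2\mathcal Az\le Q_0-GS$, and

$$
\langle S\rangle\le P. \tag{8}
$$

*The test function $z^3$.* Bound (8) does not exclude a false lock at $\phi=\pi$, so we also bound $z^2$. We have

$$
z(\phi\pm g_y)=z_y\pm\sin\phi\,\sin g_y,\qquad z_y=z+\zeta_yx\ge(1-h)z .
$$

For $f=z^3$, the square bracket in (6) equals

$$
3\zeta_y(3zS-z^2)+3\zeta_y^2\,z(4x^2+2x-1)+\zeta_y^3\cos3\phi .
$$

Since $z(4x^2+2x-1)\le z(3+2x)=(5S+z^2)/2$, this is at most $3\zeta_yB$, where

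$$
B=3zS-\left(1-\tfrac h2\right)z^2+\tfrac52hS+\tfrac13h^2 .
$$

Also $f''=3(3zS-z^2)\le3B$. Each term of the last sum in (6), multiplied by $\sin\phi$, is at least $3z_y^2S\sin g_y$. Therefore

$$
\tfrac23\mathcal Az^3\le QB-2A(1-h)^2z^2S .
$$

Applying (7) to the positive and negative parts of $B$ yields

$$
\tfrac23\mathcal Az^3\le-\left(1-\tfrac h2\right)Q_1z^2+S\left[\tfrac52hQ_0+\left(3Q_0+\tfrac52h^2\right)z-Gz^2\right]+\tfrac13Q_0h^2+\tfrac16h^3(S+z^2).
$$

Under the hypotheses, the maximum of the square bracket over $z$ is at most $(0.025+3.025^2/4)PQ_0$, and $h^3/6<2\times10^{-5}PQ_1$. Thus

$$
\tfrac23\mathcal Az^3\le-0.9949\,Q_1z^2+2.313\,PQ_0S+10^{-4}Q_0P^2 .
$$

Averaging and using (8) gives

$$
\langle z^2\rangle\le\tfrac73\,(Q_0/Q_1)P^2. \tag{9}
$$

Finally, $\mathbb E\cos\delta=\cos a\ \mathbb Ex$, so $L\le a^2/2+\langle z\rangle$. Equations (8) and (9) now give (5).

With the tuning (3), $Q_0\sim2\varepsilon$, $h=O(\varepsilon)$ and $G\sim2vag$. The hypotheses hold for small $\varepsilon$, and $P\sim2a^2$. The right side of (5) is then $(3/2+o(1))a^2=(1+o(1))\Lambda$. ∎

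### 3.2 Limit for Known Visibility

Both lower bounds start from one identity. Assume $v+\eta<1$. Let $k$ be continuously differentiable on $[0,H]$, with $k(0)=1$ and $k(H)=0$, and extend it by zero. Fix $t\ge H$, and let $f$ be a bounded function of $\theta_t$ and $\mathcal F_t$ that is Lipschitz in $\theta_t$.

Condition on the seed and on the detection times $t_j<t$. Given $\theta$, an outcome sequence has probability $\prod_j(1+y_jw_j\cos\delta_j)/2$. In this product, each setting $u_{t_j}$ is a fixed function of the earlier outcomes. Gaussian (Cameron–Martin) integration by parts along the direction $r\mapsto k(t-r)$ therefore gives

$$
\mathbb E\,\partial_\theta f=\mathbb E\,[f\,(U-V)], \tag{10}
$$

where

$$
U=-\frac1D\int_{t-H}^tk'(t-r)\,d\theta_r,\qquad V=-\sum_jk(t-t_j)\frac{y_jw_j\sin\delta_j}{1+y_jw_j\cos\delta_j}.
$$

Given $\theta$, $w$, the seed, the times and the earlier outcomes, the factor $y_j/(1+y_jw_j\cos\delta_j)$ has mean zero and second moment $1/(1-w_j^2\cos^2\delta_j)$. Hence the terms of $V$ are orthogonal to one another and to $U$. Also $\mathbb EU^2=D^{-1}\int k'^2$.

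Truncations of $k(r)=e^{-\lambda r}$, with $\lambda$ optimized, show that for $b\ge0$

$$
\inf_k\int(k'^2+b\,k^2)\le\sqrt b . \tag{11}
$$

**Theorem 2.** *Let $w_t=v$ be constant and known. For every $\varepsilon>0$, every controller satisfies*

$$
L\ge1-(1+\chi_*)^{-1/2},
$$

*where $\chi_*$ is the positive root of $v^2\chi^3=\varepsilon(\chi+1-v^2)$.*

*Proof.* Let $C=1-L$, which we may assume positive. Choose horizons along which the time average of $\mathbb E\cos\delta$ tends to $C$.

The information per coincidence is $F(\cos\delta)$, where $F(c)=v^2(1-c^2)/(1-v^2c^2)$ is concave. Thus

$$
\mathbb EV^2=R\int_{t-H}^t k(t-r)^2\,\mathbb EF(\cos\delta_r)\,dr .
$$

Take $f=\sin\delta_t$ in (10) and average over $t$. The Cauchy–Schwarz and Jensen inequalities give

$$
C^2\le(1-C^2)\left[\frac1D\int k'^2+RF(C)\int k^2\right].
$$

By (11), $C^2\le(1-C^2)\sqrt{F(C)/\varepsilon}$. With $\chi=C^{-2}-1$, we have $F(C)=v^2\chi/(\chi+1-v^2)$. The inequality becomes $v^2\chi^3\ge\varepsilon(\chi+1-v^2)$, so $\chi\ge\chi_*$. ∎

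As $\varepsilon\to0$, this bound is asymptotic to $(4^{1/3}/3)\Lambda$. Even with the visibility known, Algorithm 1 is therefore asymptotically within a factor $3/4^{1/3}<1.89$ of every controller.

### 3.3 Exact Limit for Drifting Visibility

A controller can learn about the phase in two ways: from the response to its dither, and from the overall drop in contrast caused by a phase error. A small visibility drift imitates the second signal. We now show that this closes the remaining gap.

**Theorem 3.** *If $\eta/\varepsilon^{1/3}\to\infty$, and in particular for any fixed $\eta>0$, then*

$$
L^*=(1+o(1))\,\Lambda .
$$

*Algorithm 1 with the tuning (3) attains this value.*

*Proof.* Theorem 1 gives the upper bound. Narrowing the band cannot increase $L^*$, so for the lower bound we may assume that $\eta\to0$. Set

$$
M_0=\varepsilon^{1/3},\qquad t_0=M_0/D,\qquad\omega=M_0/\eta\to0,\qquad\Delta=\omega t_0 .
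$$

Let $w$ be constant on blocks of length $\Delta$ starting at $b_i=i\Delta$. Draw the block values $\nu_i=\ln w$ independently from the squared-cosine density $\psi$ on $[\ln v,\ln(v+\eta)]$. This density vanishes at both ends, and its Fisher information is

$$
I=\frac{4\pi^2}{\ln^2(1+\eta/v)}\le\frac{4\pi^2}{\eta^2}.
$$

Take a controller whose worst-case loss is at most $L^*+\varepsilon$. By Fatou's lemma, there is a multiple $T\ge1/D$ of $\Delta$ such that its loss on $[0,T]$, averaged over $w$, is at most $L^*+2\varepsilon$.

From here on, $\langle\cdot\rangle$ is the expectation averaged over $[0,T]$, and $\|\cdot\|$ is the associated root mean square. Put

$$
M=2\langle1-\cos\delta\rangle=\|e^{i\theta}-e^{iu}\|^2 .
$$

Then $M\le2L^*+4\varepsilon=O(M_0)$. It suffices to prove $M\ge(2-o(1))\Lambda$.

*Step 1: separating tracking error from dither.* Define

$$
Z_t=\mathbb E[e^{i\theta_t}\mid\mathcal F_t],\qquad\Xi=e^{i\theta}-Z,\qquad\Gamma=e^{iu}-Z .
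$$

Orthogonality gives $M=\|\Xi\|^2+\|\Gamma\|^2$ and $\|Z\|^2\ge1-M$.

Let $X=\operatorname{Im}(e^{i\theta}\bar Z)=\operatorname{Im}(\Xi\bar Z)$. Let $c$ be $X$ clipped to $[-\rho,\rho]$, and let $\mu_t=\mathbb E[c_t\mid\mathcal F_t]$. We have $\mathbb E[X_t\mid\mathcal F_t]=0$ and $|X-c|\le X^2/(4\rho)$. With $\Pi_t=\mathbb E[|\Xi_t|^2\mid\mathcal F_t]$, it follows that

$$
|\mu_t|\le\min\left\{\rho,\frac{\Pi_t}{4\rho}\right\},\qquad\int_0^\infty\|\mu\|^2\,\frac{d\rho}{\rho}\le\frac{\langle\Pi\rangle}4\le\frac M4 .
$$

We can therefore fix $\rho\in[M_0^{1/3},M_0^{1/6}]$ with $\|\mu\|^2\le3M/[2\ln(1/M_0)]=o(M_0)$.

Next, $\sin\delta=X+\operatorname{Im}(Z\bar\Gamma)+\operatorname{Im}(\Xi\bar\Gamma)$ and $c(X-c)\ge0$. Since $Z\bar\Gamma$ is known from $\mathcal F_t$,

$$
\langle c(\sin\delta-c)\rangle\ge-\|\mu\|\,\|\Gamma\|-\rho\,\|\Xi\|\,\|\Gamma\|=-o(M_0).
$$

Together with $\|\sin\delta\|^2\le M$, this gives

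$$
\|c\|^2+\|\sin\delta-c\|^2\le M+o(M_0). \tag{12}
$$

For a fixed record, $\partial_\theta c=\operatorname{Re}(e^{i\theta}\bar Z)\,\mathbf 1_{\{|X|<\rho\}}$. Hence

$$
\langle\partial_\theta c\rangle\ge1-M-M/\rho^2=1-o(1). \tag{13}
$$

*Step 2: freezing $c$ on each block.* Let $\flat$ denote the value at the start of the current block. For $r\le t$, we have $\mathbb E[Z_t\mid\mathcal F_r]=e^{-D(t-r)/2}Z_r$. For $t$ in block $i$, this implies

$$
\mathbb E|Z_t-Z_{b_i}|^2\le\mathbb E|Z_t|^2-\mathbb E|Z_{b_i}|^2+D\Delta\le\mathbb E|Z_{b_{i+1}}|^2-\mathbb E|Z_{b_i}|^2+2D\Delta .
$$

The sum over blocks telescopes, so $\|Z-Z^\flat\|^2\le2D\Delta+\Delta/T\le3D\Delta$. Also $\|e^{i\theta}-e^{i\theta^\flat}\|^2\le D\Delta=\omega M_0$.

Clipping is 1-Lipschitz, so $\|c-c^\flat\|=o(\sqrt{M_0})$. Using $|c^\flat|\le\rho$ and $\|1-\cos\delta\|^2\le M$, we obtain

$$
\|\sin\delta-c^\flat\cos\delta\|\le\|\sin\delta-c\|+o(\sqrt{M_0}). \tag{14}
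$$

*Step 3: varying phase and visibility together.* Take $k(r)=K(r/t_0)$, where $K$ is a fixed admissible kernel on $[0,H_0]$. Then $H=H_0t_0$ and $H/T\to0$. Fix $t\in[H,T]$, and write $k_i=k(t-b_i)$ for $b_i\le t$.

Given $\theta$ and the record, $c_tc_{b_i}$ does not depend on $\nu_i$. Integration by parts in $\nu_i$ therefore gives

$$
\mathbb E\left[c_t\,c_{b_i}\left(\frac{\psi'}{\psi}(\nu_i)+\sum_{j}\frac{y_jw_j\cos\delta_j}{1+y_jw_j\cos\delta_j}\right)\right]=0,
$$

where $j$ runs over the detections in block $i$ before $t$. Multiply by $k_i$, sum over $i$, and subtract the result from (10) with $f=c_t$:

$$
\mathbb E\,\partial_\theta c_t=\mathbb E\,[c_t\,(U-\widetilde V-\Psi)]. \tag{15}
$$

Here $i(j)$ is the block containing $t_j$, and

$$
\widetilde V=-\sum_jy_jw_j\,\frac{k(t-t_j)\sin\delta_j-k_{i(j)}\,c^\flat_{t_j}\cos\delta_j}{1+y_jw_j\cos\delta_j},\qquad\Psi=\sum_ik_i\,c_{b_i}\frac{\psi'}{\psi}(\nu_i).
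$$

We bound the three terms, with time averages now taken over $[H,T]$.

- The first has $\mathbb EU^2=M_0^{-1}\int K'^2$.

- The value $c^\flat_{t_j}$ is fixed before outcome $j$, so the terms of $\widetilde V$ are again orthogonal to one another and to $U$. Let $\kappa=v^2/(1-v^2)$. We have $w^2/(1-w^2\cos^2\delta)\le\kappa+o(1)$ and $Rt_0=M_0^{-2}$. Replacing $k_{i(j)}$ by $k(t-t_j)$ changes it by at most $\omega\max|K'|$. Minkowski's inequality and (14) then give

$$
\|\widetilde V\|^2\le\kappa M_0^{-2}\,\|\sin\delta-c\|^2\int K^2+o(M_0^{-1}).
$$

- Each $\nu_i$ is independent of $\theta$, of the earlier block values and of $\mathcal F_{b_i}$. The terms of $\Psi$ are therefore orthogonal, and

$$
\|\Psi\|^2\le(1+o(1))\,\frac I\omega\,\|c^\flat\|^2\int K^2=O(1/\eta)=o(M_0^{-1}).
$$

*Step 4: optimization.* Pass to a subsequence on which $M/M_0$ tends to its lower limit and

$$
\|c\|^2/M_0\to p,\qquad\|\sin\delta-c\|^2/M_0\to q .
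$$

These limits do not depend on $K$. Average (15) over $t$, and apply (13) and the Cauchy–Schwarz inequality:

$$
1\le p\int(K'^2+\kappa qK^2).
$$

By (11), $p^2q\ge1/\kappa$. Equation (12) and the arithmetic–geometric mean inequality now give

$$
\liminf\frac M{M_0}\ge p+q\ge3\left(\frac{p^2q}4\right)^{1/3}\ge\frac3{(4\kappa)^{1/3}}=\frac{2\Lambda}{M_0}.\qquad∎
$$

### 3.4 Operation at a Fixed Clock Rate

The optimum does not depend on fast electronics. In the *clocked* version of Algorithm 1, $m$ and $s$ are held for a frame of duration $\tau$, which may be the 1 s used in [1]. At the end of the frame, $m$ increases by $sgY$, where $Y=\sum_j(y_j-v)$, and a new sign is drawn.

**Proposition 4.** *If $n=R\tau$ is fixed and $\varepsilon,\eta\to0$, the clocked algorithm with the tuning (3) satisfies $L\le(1+o(1))\Lambda$.*

*Proof.* Use the notation of Section 3.1 at frame starts. Over one frame, $\phi$ changes by $J=W-sgY$, where $W$ is Gaussian with variance $n\varepsilon$.

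Given the phase path and $s$, the sum $Y$ is compound Poisson. Its mean is $n(\bar c-v)$ and its variance is $n(1+v^2-2v\bar c)$, where $\bar c$ is the frame average of $w\cos\delta$. Uniformly in the starting value $\phi$, we have $\bar c=vx+o(1)$ in mean square, and $\mathbb E[WsY]=O(a\sqrt\varepsilon)$. Conditionally on $\phi$, it follows that

$$
\mathbb EJ=-nA'\sin\phi,\qquad\mathbb EJ^2=nQ',\qquad\mathbb E|J|^3=O(\varepsilon^{3/2}),
$$

with

$$
A'=\frac{g\sin a}{\tau}\int_0^\tau w_te^{-Dt/2}\,dt\sim vag,\qquad\varepsilon\le Q'\le(2+o(1))\varepsilon+O(\varepsilon z).
$$

By Taylor's theorem, the expected change of a smooth $f$ in one frame is

$$
n\left(\tfrac12Q'f''-A'\sin\phi\,f'\right)+O(\varepsilon^{3/2}).
$$

Its long-run average vanishes. Taking $f=z$ gives $\langle S\rangle\le(1+o(1))\varepsilon/(vag)=(2+o(1))a^2$.

Taking $f=z^3$ and maximizing $O(\varepsilon)z-3A'z^2$ over $z$ gives

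$$
\varepsilon\langle z^2\rangle\le O(\varepsilon^{4/3})\langle S\rangle+O(\varepsilon^{3/2}),
$$

so $\langle z^2\rangle=O(\varepsilon^{1/2})=o(a^2)$. Diffusion within a frame adds $O(\varepsilon)$ to the loss. Hence $L\le(3/2+o(1))a^2$. ∎

### 3.5 Dynamic and Noise Behavior

Here the visibility is constant and equal to $v$.

**Rise time.** Suppose that during the initialization of Section 2.4 the phase stays within $\xi$ of its final value $\theta$. Fix a tolerance $\varphi<\pi/2$ such that $\gamma=v(\sin\varphi-\sqrt2\,\xi)>0$, and put $n_a=RT_a/2$. Then, with angles compared modulo $2\pi$,

$$
\Pr(|m-\theta|>\varphi)\le2\exp\{-n_a[(1+\gamma)\ln(1+\gamma)-\gamma]\}. \tag{16}
$$

To prove this, condition on the phase path and write $\mathbb EY_l=n_ac_l$ for $l=1,2$. Failure implies $\mathbf e\cdot\mathbf Y\le0$ for one of the two inward unit normals $\mathbf e$ of the wedge of half-angle $\varphi$ around $\theta$. Each normal satisfies $\mathbf e\cdot\mathbf c\ge\gamma$. The four counts are independent Poisson variables, so for $\lambda>0$

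$$
\ln\mathbb E\exp(-\lambda\,\mathbf e\cdot\mathbf Y)=n_a\sum_l[\cosh\lambda e_l-1-c_l\sinh\lambda e_l]\le n_a[\exp\lambda-1-\lambda-\lambda\gamma].
$$

Markov's inequality with $\lambda=\ln(1+\gamma)$ gives (16).

**Noise characterization.** Under Algorithm 1, averaging over the current sign shows that the two ports have intensities

$$
\tfrac R2(1\pm v\cos a)\mp\tfrac R2\,v\cos a\;z_t .
$$

The count in a window of length $\tau$ is therefore a sum of three terms: a constant, a martingale whose variance is the mean count, and $\mp\frac R2v\cos a\int z\,dt$. By Minkowski's inequality and (9), its long-run standard deviation satisfies

$$
\sigma\le\sqrt{\bar N}+\frac{R\tau v}{2}\sqrt{\frac73}\;P, \tag{17}
$$

where $\bar N$ is the mean count in that port. At fixed $R\tau$, the excess over the Poisson level vanishes as $\varepsilon^{1/3}$.

## 4. Performance Improvement Analysis

The adaptive runs of [1] have about 3000 coincidences per second and contrasts of 0.80–0.82, so we take $R=3000\ \mathrm{s^{-1}}$ and $v=0.82$. Reference [1] does not report $D$. Table 1 covers a range of values; for comparison, the passively isolated interferometer of [2] has $D=1.6\times10^{-5}\ \mathrm{rad^2/s}$.

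**Table 1.** Values of the formulas for Algorithm 1 with the tuning (3), $\eta=0$ and 1 s counting windows. The hypotheses of Theorem 1 hold in every row. $\Lambda$ is an asymptotic value, and the last three columns are bounds at the stated $D$.

| $D$ (rad²/s) | $a$ (mrad) | $\Lambda$ | Loss of any controller, Theorem 2 | Loss of Algorithm 1, Eq. (5) | Dark-port $\sigma$, Eq. (17) |
|---|---|---|---|---|---|
| $10^{-5}$ | 27 | 0.111% | ≥ 0.058% | ≤ 0.113% | ≤ 19.3 |
| $10^{-4}$ | 40 | 0.239% | ≥ 0.126% | ≤ 0.245% | ≤ 22.7 |
| $10^{-3}$ | 59 | 0.516% | ≥ 0.273% | ≤ 0.543% | ≤ 30.4 |
| $10^{-2}$ | 86 | 1.111% | ≥ 0.589% | ≤ 1.25% | ≤ 48.6 |

**Contrast.** Suppose a controller moves its setting by at least $\beta$ on the circle every $\tau$ seconds. Apply the triangle inequality in mean square along $e^{iu_t},e^{i\theta_t},e^{i\theta_{t+\tau}},e^{iu_{t+\tau}}$. This gives

$$
2\sin(\beta/2)\le2\sqrt{2L}+\sqrt{D\tau}.
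$$

The adaptive algorithm of [1] has a minimum step of 50 units in a period of about 1700, so $\beta\approx0.185$ rad, apart from range resets. Its loss is then at least 0.41% at $D=10^{-5}$ and 0.38% at $D=10^{-4}$. The guarantees in Table 1 are 72% and 35% lower, and the ratio of the two losses diverges as $D\to0$. By Theorem 3, no retuning of P&O and no Bayesian replacement can beat Algorithm 1 at leading order in the worst case over visibility drift.

**Mid-fringe probing.** One could instead divert a fraction $f$ of the photons to mid-fringe, where they carry no contrast, and track the phase with the shot-noise-limited variance $\sqrt{\varepsilon/(fv^2)}$ of [2,3]. The leading-order loss is

$$
f+\tfrac12\sqrt{\varepsilon/(fv^2)}\ \ge\ 3\left(\frac{\varepsilon}{16v^2}\right)^{1/3}=\left(\frac2{1-v^2}\right)^{1/3}\Lambda .
$$

Algorithm 1 improves on this by a factor of 1.8 at $v=0.82$ and 3.7 at $v=0.98$. This comparison assumes that probes come out of the signal budget. It does not apply when separate reference light is available during dead time, as in [3].

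**Count noise.** The adaptive runs of [1] have dark-port standard deviations of 46.5–77.1 counts, against a Poisson level near 17. For the rows with $D\le10^{-3}\ \mathrm{rad^2/s}$, the bound (17) is at least 34% below the best of these values. This comparison is conditional on the model and on the unreported value of $D$.

**Rise time.** Take $T_a=0.2$ s, $\varphi=0.6$ and $\xi=0.1$. For $D\le10^{-3}\ \mathrm{rad^2/s}$, the phase leaves the allowed interval with probability at most $2e^{-25}$, and (16) gives a total failure probability below $2\times10^{-7}$. On success, $(1+\cos a\cos\varphi)/2>0.9$, so the expected count rate has passed 90% of its full swing. This takes 0.2 s from any initial phase, compared with the 2.6–3.2 s measured in [1]. It needs a 10 Hz clock; at 1 Hz the stage occupies two frames.

## 5. Conclusion

We have determined the leading-order contrast cost of locking an interferometer at a fringe extremum with its own photon counts. Under an arbitrarily small unknown visibility drift, the cost is $\frac32[D(1-v^2)/(4Rv^2)]^{1/3}$. A randomized P&O rule with separate dither and correction steps attains it, and its count noise approaches the Poisson level. For narrow visibility bands, the same loss is reached at any fixed clock rate as $D\to0$.

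The results assume Wiener phase noise, balanced detection and an ideal actuator, and they have not been tested experimentally. Table 1 concerns the photon-by-photon version, whose dither switches at about 1.5 kHz at this count rate; settling time and converter quantization are not included. For exactly known visibility, the optimal constant lies between $0.529\,\Lambda$ and $\Lambda$ and remains open. Correlated phase noise, such as that observed in [3], is also left open.

**Data availability.** No experimental or simulated data were generated. Measured values are quoted from [1,2].
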